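# The lattice discrepancy of bodies with Lamé cross-sections: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the asymptotic formula of Krätzel and Nowak for the number of lattice points in the body
$$|u_1|^{mk}+\left(|u_2|^k+|u_3|^k\right)^m\le x^{mk}.$$
The contribution of the flat points is split off by an exact identity. What is left of the discrepancy of a Lamé disc is almost monotone, so a single smoothing parameter serves for the whole body. One of the three known error terms turns out to be superfluous.

## 1. Introduction

The *lattice point discrepancy* of a compact convex body $\mathcal B\subset\mathbb R^3$ is
$$P_{\mathcal B}(x)=\#(x\mathcal B\cap\mathbb Z^3)-\operatorname{vol}(\mathcal B)x^3,$$
where $x$ is large and real; see Krätzel's book [8] and the survey [7]. For a smooth boundary of positive Gaussian curvature, Hlawka [5] proved $P_{\mathcal B}(x)\ll x^{3/2}$, and the exponent has been lowered by Müller [12] and Guo [2], among others. Flat points of the boundary may produce larger terms, which one wants to evaluate.

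This note is about the bodies
$$\mathcal B_{m,k}=\left\{u\in\mathbb R^3:\ |u_1|^{mk}+\left(|u_2|^k+|u_3|^k\right)^m\le1\right\},$$
which were studied by Krätzel [9]. Let $A_{m,k}(x)=\#(x\mathcal B_{m,k}\cap\mathbb Z^3)$. For real $k>2$, $m>1$ with $mk\ge\frac73$, Krätzel and Nowak [10] expressed $A_{m,k}(x)$ by the volume, two terms coming from the flat points, and a remainder
$$\ll x^{\frac{37}{25}}+x^{\frac{339}{208}-\frac{131}{104mk}}(\log x)^{\frac{18627mk-20614}{8320mk}}+x^{\frac{339}{208}-\frac{235}{208k}}(\log x)^{\frac{18627}{8320}\left(1-\frac1k\right)}.\tag{1.1}$$
I know of no other proof of their theorem. Guo and Jiang [3] treat a wider class of bodies by Fourier analysis, but they need even integer exponents and their bounds do not go below $x^{3/2}$.

We prove the theorem in a slightly stronger form.

**Theorem 1.** *Fix reals $k>2$ and $m>1$ with $mk\ge\frac73$. As $x\to\infty$,*
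$$A_{m,k}(x)=\operatorname{vol}(\mathcal B_{m,k})x^3+H_1(x)+H_2(x)+\mathcal R(x),$$
*where*
$$\mathcal R(x)\ll x^{\frac{37}{25}}+x^{\frac{339}{208}-\frac{131}{104mk}}(\log x)^{\frac{18627mk-37254}{8320mk}}.\tag{1.2}$$
*Here $H_1,H_2$ are the functions $H_{mk,k,1},H_{mk,k,2}$ of* [10]*, recalled in Section 2. There are continuous functions $\mathcal F_1,\mathcal F_2$ of period $1$ such that*
$$H_1(x)=\mathcal F_1(x)\,x^{2-\frac2{mk}}+O(x),\qquad H_2(x)=\mathcal F_2(x)\,x^{2-\frac1{mk}-\frac1k}+O(x).\tag{1.3}$$

**Remarks.** The bound (1.2) implies (1.1): the power of the logarithm in the second term is smaller, and the third term is absent. This saves a power of $x$ when $k>\frac{5875}{779}$ and $m<\frac{262}{235}$.

Three ideas are kept from [10]. The body is cut into Lamé discs; the discs near $u_1=0$ are estimated individually; and an exponential sum is transformed and then bounded by the fourth derivative test. The last step is the origin of the exponent $\frac{37}{25}$ and of the condition $mk\ge\frac73$. As in [10], the one deep input is Huxley's planar estimate [6], whose exponents appear in the statement.

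The simplifications are the following.

* In [10] the terms $H_1,H_2$ are extracted by splitting a sum into six parts and applying identities and estimates from [9]. Here they come from expanding a product measure, and nothing from [9] is needed.
* In [10] the discs are treated by Vaaler polynomials, whose degrees are optimized over a two-parameter family of dyadic blocks. Here the monotonicity property (5.1) permits one convolution, of the same width for every disc and every direction.
* One oscillatory integral (Lemma 2) supplies both van der Corput transformations of [10], and the two cases of the final estimate there merge into one.

Smoothing by convolution is classical [5], [13]. The expansion of the product measure amounts to sorting frequencies by their vanishing coordinates, as in [13] and [3]. It matters here that the sorting is done before the smoothing.

## 2. Auxiliary results

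Implied constants may depend on $m$ and $k$. We write $e(w)=e^{2\pi iw}$, $\psi(w)=w-[w]-\frac12$, and
$$a=mk,\qquad \Delta=x^{131/208}(\log x)^{18627/8320}.$$
The second term of (1.2) is then $x\Delta^{1-2/a}$.

Let $\lambda$ be Lebesgue measure on $\mathbb R$, and let $\nu$ be the counting measure of $\mathbb Z$ minus $\lambda$. Thus an integral against $\nu$ is a sum minus the corresponding integral, and
$$\nu((\alpha,\beta])=\psi(\alpha)-\psi(\beta),\qquad \nu([-w,w])=-2\psi(w).\tag{2.1}$$

For $c\in\{k,a\}$ put $c'=c/(c-1)$ and $f_c(t)=(1-t^c)^{1/c}$ on $[0,1]$. The function $f_c$ is its own inverse, and
$$\begin{aligned}-f_c'&=t^{c-1}(1-t^c)^{1/c-1},\qquad -f_c''=(c-1)t^{c-2}(1-t^c)^{1/c-2},\\ -f_c'''&=(c-1)t^{c-3}(1-t^c)^{1/c-3}\left(c-2+(c+1)t^c\right).\end{aligned}\tag{2.2}$$
Let $D$ be the Lamé disc $|u_2|^k+|u_3|^k\le1$, of area $|D|$. The section of $x\mathcal B_{m,k}$ at $u_1=u$ is $r(u)D$, where
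$$r(u)=xf_a(|u|/x).$$

We use the following published estimates. In them, $g$ is a real function on an interval $I$, with as many continuous derivatives as are mentioned.

**(A)** [14, Lemmas 4.2, 4.4]. If $g'$ is monotone and $|g'|\ge\mu>0$, then $\int_Ie(g)\ll\mu^{-1}$. If $|g''|\ge\mu>0$, then $\int_Ie(g)\ll\mu^{-1/2}$.

**(B)** [1, Lemma 3.4]. Let $I$ have length $\ell$, and let $-g''\asymp T\ell^{-2}$ and $g^{(j)}\ll T\ell^{-j}$ for $j=3,4$. If $g'(t_0)=0$ at a point $t_0\in I$ at distance $\gg\ell$ from both ends, then
$$\int_Ie(g)=|g''(t_0)|^{-1/2}\,e\!\left(g(t_0)-\tfrac18\right)+O(\ell/T).$$

**(C)** [14, Lemma 4.7]. If $g'$ decreases from $0$ to $-K$ on $[0,y]$, then
$$\sum_{0<n\le y}e(g(n))=\sum_{0\le j<K+1/2}\int_0^ye(g(u)+ju)\,du+O(\log(K+2)).$$

**(D)** [14, Theorem 5.13]. If $g^{(4)}\asymp\mu$ and $I$ has length at most $M$, where $M\ge1$, then
$$\sum_{n\in I}e(g(n))\ll M\mu^{1/14}+M^{3/4}\mu^{-1/14}.$$

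**(E)** Let $F\in C^3[1,2]$ be real with $|F^{(j)}|\asymp1$ for $j=1,2,3$. Let $1\le M\le T^{1/2}$ and $I\subset[M,2M]$. Then
$$\sum_{n\in I}\psi\!\left(\frac TMF\!\left(\frac nM\right)\right)\ll\begin{cases}T^{1/3}&\text{always},\\ T^{131/416}(\log 2T)^{18627/8320}&\text{if }M\ge T^{9/20}.\end{cases}$$
The first bound is van der Corput's; see [8, Chapter 2]. The second is Huxley's [6, Proposition 3, case (A)], quoted for part of its range.

The first lemma is essentially known. Compare Kuba [11], and [4] for the exchange of coordinates used in the proof.

**Lemma 1.** *Let $0<X,Y\le x$ with $\frac34\le X/Y\le\frac43$, and let $g(u)=Yf_c(u/X)$. For every interval $I\subset[0,X]$,*
$$\int_I\psi(g(u))\,d\nu(u)\ll\Delta.$$

**Proof.** Suppose first that $I\subset[2^{-1/c}X,X]$. There $|g'|\ge\frac34$ is monotone, so $\int_I\psi(g(u))\,du\ll1$ by the second mean value theorem.

In the sum, write the integers of $I$ as $[X]-n$ and discard $n=0$. Split the rest into blocks $M\le n<2M$, where $M\le0.3X$ is a power of $2$. Put
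$$T=MY(M/X)^{1/c},\qquad F(z)=\frac MT\,g([X]-Mz).$$
Then $M^2\le T\le Mx\le x^2$. For $1\le z\le2$, the argument $t$ of $f_c$ satisfies $M/X\le1-t\le3M/X\le0.9$. Hence $|F^{(j)}|\asymp1$ for $j=1,2,3$ by (2.2), and (E) applies. If $M<T^{9/20}$, then $T^{11/20}<x$, and the first bound gives $T^{1/3}<x^{20/33}\ll\Delta$. Otherwise we use the second bound. As $T$ grows geometrically with $M$, the blocks contribute $O(\Delta)$ in total.

Now let $I=(\alpha,\beta]\subset[0,2^{-1/c}X]$. Compute the $\nu\otimes\nu$-measure of the set $\{(u,w):\alpha<u\le\beta,\ g(\beta)<w\le g(u)\}$ in both orders. By (2.1),
$$\int_I\psi(g(u))\,d\nu(u)=\int_{(g(\beta),g(\alpha)]}\psi(g^{-1}(w))\,d\nu(w)+O(1).$$
Since $g^{-1}(w)=Xf_c(w/Y)$ and $g(\beta)\ge2^{-1/c}Y$, the first case applies to the right side. Up to endpoints, a general interval is a union of at most two intervals of these kinds. ∎

For $\alpha,\beta>0$ define
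$$\rho_c(\alpha,\beta)=(\alpha^{c'}+\beta^{c'})^{1/c'},\qquad \Lambda_c(\alpha,\beta)=\frac{(\alpha\beta)^{c'}}{c-1}\,\rho_c(\alpha,\beta)^{1-2c'}.$$
Both functions are symmetric and homogeneous of degree $1$.

**Lemma 2.** *Let $\Phi_c(\alpha,\beta)=\int_0^1e(\alpha t+\beta f_c(t))\,dt$. Uniformly for $\alpha,\beta>0$,*
$$\alpha\,\Phi_c(\alpha,\beta)=\Lambda_c(\alpha,\beta)^{1/2}\,e\!\left(\rho_c(\alpha,\beta)-\tfrac18\right)+O(1),\qquad \alpha\,\Phi_c(-\alpha,\beta)\ll1.$$

**Proof.** The second assertion follows from (A). For the first, let $g(t)=\alpha t+\beta f_c(t)$. The substitution $v=f_c(t)$ gives
$$\alpha\Phi_c(\alpha,\beta)-\beta\Phi_c(\beta,\alpha)=\int_0^1g'(t)\,e(g(t))\,dt\ll1,$$
so we may assume $\alpha\le\beta$. By (2.2), the zero $t_0$ of $g'$ satisfies
$$t_0^c=(\alpha/\rho_c)^{c'}\le\tfrac12,\qquad g(t_0)=\rho_c,\qquad -g''(t_0)=\alpha^2/\Lambda_c,\qquad \beta t_0^{c-1}\asymp\alpha.$$

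Let $\kappa=2^{1/(2c)}$ and $I=[t_0/\kappa,\kappa t_0]$. Since $|f_c'(t)|/t$ increases, we have $|g'|\gg\alpha$ outside $I$. By (A), that part of the integral is $O(1/\alpha)$. On $I$ we have $t^c\le2^{-1/2}$, hence $-f_c''\asymp t_0^{c-2}$ and $f_c^{(j)}\ll t_0^{c-j}$ for $j=3,4$. So (B) applies with $\ell\asymp t_0$ and $T=\alpha t_0$, and its error is again $O(1/\alpha)$. ∎

**Lemma 3.** *For every real $N\ge\frac12$ and every interval $I\subset[-x,x]$,*
$$\int_Ie(Nr(u))\,d\nu(u)\ll\min\left((Nx)^{1/2},\ N^{2/7}x^{4/7}+N^{1/2}x^{9/20}\right).$$

**Proof.** Both bounds absorb an error $O(x^{1/2}+\log(Nx))$. By symmetry and subtraction we may therefore take $I=(0,y]$ with $y\le x-x^{1/2}$. Concavity gives
$$K:=N|r'(y)|\le \frac{Nr(y)}{x-y}\le Nx^{1/2}.$$

Apply (C) to $g=Nr$. The term $j=0$ cancels the Lebesgue part of $\nu$. There are at most two terms with $j\ge1$ and $j>K-1$, and each is $O(x^{1/2})$ by (A). Indeed, where $|g'|\le\frac12$ we have $g'+j\ge\frac12$, and elsewhere $|g''|\ge|g'|/x\ge1/(2x)$ by (2.2).

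For $1\le j\le K-1$, extend the integral to $[0,x]$. By (A) this costs $O(1/(K-j))$, and the new integral is $x\Phi_a(jx,Nx)$. Put $\phi(w)=x\rho_a(w,N)$, so that $\phi''(w)=x\Lambda_a(w,N)/w^2$. Lemma 2 yields
$$\int_Ie(Nr)\,d\nu=\sum_{1\le j\le K-1}\phi''(j)^{1/2}\,e\!\left(\phi(j)-\tfrac18\right)+O\!\left(x^{1/2}+\log(Nx)\right).\tag{2.3}$$

Write $p=a'$; the hypothesis $a\ge\frac73$ says that $p\le\frac74$. The function $\phi''$ is decreasing. With $z=(w/N)^p$, differentiation gives, as in [10],
$$\phi^{(4)}(w)=\frac{\phi''(w)}{w^2}\cdot\frac{(2-p)(3-p)+(1+p)(7-4p)z+(1+p)(2+p)z^2}{(1+z)^2}\asymp\frac{\phi''(w)}{w^2}.$$

Split the sum in (2.3) into blocks $M\le j<2M$, with $M\le K$ a power of $2$, and put $T=x\Lambda_a(M,N)$. On a block, $\phi''\asymp TM^{-2}$ and $\phi^{(4)}\asymp TM^{-4}$. Its contribution is trivially $O(T^{1/2})$. By (D) and partial summation it is also
$$\ll T^{4/7}M^{-2/7}+T^{3/7}M^{1/28}.$$
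Now $T\ll xM$ for $M\le N$, and $T\ll xN(N/M)^{p-1}$ for $M>N$. Summing geometric series, we get $O((Nx)^{1/2})$ from the first bound, and
$$\ll N^{2/7}x^{4/7}+(Nx)^{3/7}K^{1/28}\ll N^{2/7}x^{4/7}+N^{13/28}x^{25/56}$$
from the second. Since $\frac{13}{28}<\frac12$ and $\frac{25}{56}<\frac9{20}$, the lemma follows. ∎

**The functions $H_1$ and $H_2$.** The definitions in [10] are
$$H_1(x)=|D|\,\psi^{(a)}_{3/a}(x),\qquad H_2(x)=8x\int_0^1|f_a'(t)|\,\psi^{(k)}_{2/k}(xt)\,dt.$$
Here $\psi^{(c)}_\mu$ is a series of generalized Bessel functions. With their defining integrals written out, it reads
$$\psi^{(c)}_\mu(R)=4\sum_{n\ge1}\int_0^R(R^c-u^c)^{\mu-1/c}\cos(2\pi nu)\,du=\int_{-R}^R(R^c-|u|^c)^{\mu-1/c}\,d\nu(u),$$
the second equality being Poisson's formula. In particular,
$$J(R):=(\lambda\otimes\nu)(RD)=2\psi^{(k)}_{2/k}(R).$$
Substituting $xt=r(u)$ in $H_2$, we obtain
$$H_1(x)=|D|\int_{-x}^xr(u)^2\,d\nu(u),\qquad H_2(x)=2\int_{-x}^xJ(r(u))\,du.\tag{2.4}$$

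We now prove (1.3). By Fubini's theorem, $H_1$ and $\frac12H_2$ both have the form $x^2\int_{-x}^x s(|u|/x)\,d\nu(u)$. Here $s(t)$ is the area of the section of $\mathcal B_{m,k}$ at $u_1=t$, respectively at $u_2=t$:
$$s(t)=|D|(1-t^a)^{2/a},\qquad\text{respectively}\qquad s(t)=4\int_t^1(v^k-t^k)^{1/k}|f_a'(v)|\,dv.$$
Let $\gamma=\frac2a$, respectively $\gamma=\frac1a+\frac1k$, so that $0<\gamma<1$. On $[\frac12,1]$ we have $s(t)=(1-t)^\gamma G(t)$ with $G$ smooth; in the second case this is seen by substituting $v=t+(1-t)z$. On $[0,\frac12]$, the derivative $s'$ has bounded variation, because $\sqrt{s(|t|)}$ is concave on $[-1,1]$ by Brunn's theorem. Hence $s'(t)+\gamma G(1)(1-t)^{\gamma-1}$ has bounded variation on $[0,1]$.

Since $\psi$ has a bounded primitive, Euler's summation formula gives
$$\int_{-x}^xs(|u|/x)\,d\nu(u)=2\int_0^1s'(t)\psi(xt)\,dt=-2\gamma G(1)\,x^{-\gamma}\int_0^xw^{\gamma-1}\psi(x-w)\,dw+O(1/x).$$
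Extending the last integral to infinity changes it by $O(x^{\gamma-1})$. The extended integral converges uniformly in $x$, so it is a continuous function of period $1$. This proves (1.3).

## 3. Decomposition of the remainder

Put $Q(R)=(\nu\otimes\nu)(RD)$. By (2.1) and Lemma 1,
$$Q(R)=-2\int_{[-R,R]}\psi\!\left((R^k-|u|^k)^{1/k}\right)d\nu(u)\ll\Delta\qquad(0\le R\le x).\tag{3.1}$$
Expanding $(\lambda+\nu)\otimes(\lambda+\nu)$ gives
$$\#(RD\cap\mathbb Z^2)=|D|R^2+2J(R)+Q(R),$$
in which $2J$ is Krätzel's second main term for the Lamé disc [8]. Put $R=r(n)$, sum over $|n|\le x$, and use (2.4). The result is the exact formula
$$\mathcal R(x)=2\mathcal S_1+\mathcal S_2,\qquad \mathcal S_1=\int_{-x}^xJ(r(u))\,d\nu(u),\qquad \mathcal S_2=\sum_{|n|\le x}Q(r(n)).\tag{3.2}$$
We bound $\mathcal S_1$ in Section 4, and $\mathcal S_2$ in Sections 5 and 6.

## 4. Estimation of $\mathcal S_1$

**Proposition.** $\mathcal S_1\ll x\Delta^{1-2/k}$.

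**Proof.** By (2.1),
$$J(R)=-4R\int_0^1\psi(Rf_k(t))\,dt=-4R\int_0^1\psi(Rv)\,|f_k'(v)|\,dv.$$
Writing $|f_k'(v)|=\int_0^v|f_k''|$ and changing the order of integration, we find
$$\mathcal S_1=-4\int_0^1|f_k''(1-\tau)|\,W(\tau)\,d\tau,\qquad W(\tau)=\int_{1-\tau}^1\int_{-x}^xr(u)\,\psi(vr(u))\,d\nu(u)\,dv.$$
We claim that
$$W(\tau)\ll x\min(\Delta\tau,\ \tau^{1/2}).\tag{4.1}$$

Let $S(N)=\int_{[-x,x]}e(Nr)\,d\nu$. A primitive of $\psi(w)$ is $\sum_{h\ge1}\cos(2\pi hw)/(2\pi^2h^2)$, so
$$W(\tau)=\operatorname{Re}\sum_{h\ge1}\frac{S(h)-S(h-h\tau)}{2\pi^2h^2}.$$
For $\tau>\frac14$, the trivial bound $S\ll x$ proves (4.1).

Let $\tau\le\frac14$. By Lemma 1 and partial summation, the inner integral defining $W$ is $O(x\Delta)$, whence $W(\tau)\ll x\Delta\tau$. For $N\ge\frac12$, Lemma 3 gives $S(N)\ll(Nx)^{1/2}$, and with partial summation it gives $S'(N)\ll x(Nx)^{1/2}$. Therefore
$$W(\tau)\ll\sum_{h\ge1}h^{-2}(hx)^{1/2}\min(1,h\tau x)\ll x\tau^{1/2},$$
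and (4.1) is proved.

Finally, $|f_k''(1-\tau)|\ll\tau^{1/k-2}$ by (2.2). As $k>2$,
$$\mathcal S_1\ll x\Delta\int_0^{\Delta^{-2}}\tau^{1/k-1}\,d\tau+x\int_{\Delta^{-2}}^1\tau^{1/k-3/2}\,d\tau\ll x\Delta^{1-2/k}.\qquad∎$$

## 5. Smoothing the discrepancy of the Lamé disc

The next result takes the place of Theorem 2 of [10]. Fix a smooth even function $\chi\ge0$ of integral $1$, supported in $[-\frac12,\frac12]$, with Fourier transform $\hat\chi$. For $0<\varepsilon\le\frac14$ put
$$b_{h,l}=\frac{4\Lambda_k(h,l)^{1/2}}{\pi hl}\,\hat\chi(\varepsilon h)\hat\chi(\varepsilon l),\qquad \Sigma(R)=R^{1/2}\sum_{h,l\ge1}b_{h,l}\sin\!\left(2\pi R\rho_k(h,l)-\frac\pi4\right).$$

**Theorem 2.** *There is a constant $C$ such that, for $R\ge1$ and $0<\varepsilon\le\frac14$,*
$$\Sigma(R-\varepsilon)-C(R\varepsilon+\log^2\varepsilon)\le Q(R)\le\Sigma(R+\varepsilon)+C(R\varepsilon+\log^2\varepsilon).$$

**Proof.** We first show that $\nu\otimes\nu$ is almost monotone. If $\mathcal K,\mathcal K'$ are compact convex sets with $(R-2\varepsilon)D\subset\mathcal K\subset\mathcal K'\subset(R+2\varepsilon)D$, then
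$$(\nu\otimes\nu)(\mathcal K)\le(\nu\otimes\nu)(\mathcal K')+O(R\varepsilon+1).\tag{5.1}$$
To see this, let $\Omega=\mathcal K'\setminus\mathcal K$. We have
$$(\nu\otimes\nu)(\Omega)=\#(\Omega\cap\mathbb Z^2)-\sum_L\operatorname{length}(\Omega\cap L)+\operatorname{area}(\Omega),$$
where $L$ runs over the lines $u_2=n$ and $u_3=n$ with $n\in\mathbb Z$.

For $0\le n<\sigma$, the derivative of $(\sigma^k-n^k)^{1/k}$ with respect to $\sigma$ is at most $(1-n/\sigma)^{1/k-1}$. So the lines with $|n|\le R-2$ contribute a total length of at most
$$8\int_{R-2\varepsilon}^{R+2\varepsilon}\ \sum_{0\le n\le\sigma-1}(1-n/\sigma)^{1/k-1}\,d\sigma\le8\int_{R-2\varepsilon}^{R+2\varepsilon}k\sigma\,d\sigma\ll R\varepsilon.$$
Only $O(1)$ other lines $L$ meet $\Omega$. Each meets it in at most two intervals, so $\operatorname{length}(\Omega\cap L)\le\#(\Omega\cap L\cap\mathbb Z^2)+2$. Only $O(1)$ points lie on two of these lines. Their total length in $\Omega$ is therefore at most $\#(\Omega\cap\mathbb Z^2)+O(1)$, and (5.1) follows.

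Now define
$$\tilde Q(R)=\int_{\mathbb R^2}(\nu\otimes\nu)(RD+\varepsilon z)\,\chi(z_1)\chi(z_2)\,dz.$$
For $z\in[-\frac12,\frac12]^2\subset D$ we have $(R-\varepsilon)D+\varepsilon z\subset RD\subset(R+\varepsilon)D+\varepsilon z$, and (5.1) applies to both inclusions. Hence
$$\tilde Q(R-\varepsilon)-O(R\varepsilon+1)\le Q(R)\le\tilde Q(R+\varepsilon)+O(R\varepsilon+1).$$

It remains to evaluate $\tilde Q(R)$ for $R>0$. By Poisson's formula, in which each factor $\nu$ omits the frequency zero,
$$\tilde Q(R)=4R^2\sum_{h,l\ge1}\widehat{\mathbf 1_D}(Rh,Rl)\,\hat\chi(\varepsilon h)\hat\chi(\varepsilon l).$$
For $\alpha,\beta>0$, integration in the second variable and Lemma 2 give
$$\widehat{\mathbf 1_D}(\alpha,\beta)=\frac{\operatorname{Im}\left(\Phi_k(\alpha,\beta)+\Phi_k(-\alpha,\beta)\right)}{\pi\beta}=\frac{\Lambda_k(\alpha,\beta)^{1/2}\sin\!\left(2\pi\rho_k(\alpha,\beta)-\frac\pi4\right)+O(1)}{\pi\alpha\beta}.$$
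Since $\sum_{h\ge1}|\hat\chi(\varepsilon h)|/h\ll|\log\varepsilon|$, we obtain $\tilde Q(R)=\Sigma(R)+O(\log^2\varepsilon)$. ∎

## 6. Summation over the slices

Put
$$U=x\Delta^{-2/a},\qquad \varepsilon=x^{-13/25}.$$
By (3.1), the terms of $\mathcal S_2$ with $|n|\le U$ or $|n|>x-1$ contribute $O(U\Delta)$. For all other terms $r(n)\ge1$, so Theorem 2 applies. Removing the monotone factors $(r(n)\pm\varepsilon)^{1/2}$ by partial summation, we get
$$\mathcal S_2\ll U\Delta+x^2\varepsilon+x^{1/2}\sum_{h,l\ge1}|b_{h,l}|\,\max_{U\le y\le x}\Big|\sum_{U<n\le y}e(Nr(n))\Big|,\qquad N=\rho_k(h,l).\tag{6.1}$$

Since $\max(h,l)\le N\le h+l$ and $\hat\chi$ decays rapidly,
$$b_{h,l}\ll(hl)^{k'/2-1}N^{1/2-k'}(1+\varepsilon N)^{-2}.$$
Consequently, for $Y\ge1$,
$$\sum_{h,l:\ Y\le N<2Y}|b_{h,l}|\ll Y^{1/2}(1+\varepsilon Y)^{-2}.\tag{6.2}$$

The inner sum in (6.1) is an integral against $\nu$, which Lemma 3 bounds, plus $\int_U^ye(Nr(u))\,du$. Write $w_N=Nx\Delta^{-2}$. By (2.2),
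$$N|r'(u)|\ge N(u/x)^{a-1}=\frac{w_N}U\left(\frac uU\right)^{a-1}.$$
We may apply (A) on the whole range, or only for $u\ge Uw_N^{-1/a}$, estimating the rest trivially. This gives
$$\int_U^ye(Nr(u))\,du\ll U\min\left(w_N^{-1},\,w_N^{-1/a}\right).\tag{6.3}$$

Insert (6.2), (6.3) and Lemma 3 in (6.1), letting $Y$ run over $1,2,4,\dots$. As $(xY)^{1/2}=\Delta w_Y^{1/2}$, the last term of (6.1) is
$$\begin{aligned}&\ll\sum_Y\frac{x^{15/14}Y^{11/14}+x^{19/20}Y}{(1+\varepsilon Y)^2}+U\Delta\sum_Y\min\left(w_Y^{-1/2},\,w_Y^{1/2-1/a}\right)\\ &\ll x^{15/14}\varepsilon^{-11/14}+x^{19/20}\varepsilon^{-1}+U\Delta.\end{aligned}$$
The second sum over $Y$ is bounded because $a>2$. With our choice of $\varepsilon$,
$$x^2\varepsilon=x^{15/14}\varepsilon^{-11/14}=x^{37/25},\qquad x^{19/20}\varepsilon^{-1}=x^{147/100}<x^{37/25}.$$
Hence $\mathcal S_2\ll x^{37/25}+x\Delta^{1-2/a}$. Since $k<a$, formula (3.2) and the Proposition now give
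$$\mathcal R(x)\ll x^{37/25}+x\Delta^{1-2/a}.$$
This is (1.2), and Theorem 1 is proved. ∎
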